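\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\title{A short proof of the gap theorem for separation profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sep}{sep}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{abstract}
Hume and Mackay proved that the separation profile of a finitely presented
group is at least its inverse growth function, and hence at least
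logarithmic, unless the group is virtually free. We give a short proof of
this theorem from one parity argument and one count. The proof needs no van
Kampen diagrams and no reduction to one-ended groups, and it applies to every
bounded degree graph whose cycle space is generated by short cycles. The same
count gives a direct proof of their characterisation of vertex transitive
graphs with bounded separation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every finite subgraph of a tree can be broken into pieces of at most half its
size by deleting one vertex. How many vertices are needed in a group which
does not look like a tree? The following invariant of Benjamini, Schramm and
Tim\'ar~\cite{BST} records the answer.

\begin{definition}
For a finite graph $\Gamma$ with $\abs{\Gamma}$ vertices, let $\cut(\Gamma)$
be the least size of a set $S$ of vertices such that every component of
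$\Gamma-S$ has at most $\abs{\Gamma}/2$ vertices. For a graph $X$, the
\textbf{separation profile} $\sep_X(n)$ is the largest value of
$\cut(\Gamma)$ over subgraphs $\Gamma\subset X$ with $\abs{\Gamma}\leq n$.
\end{definition}

Write $f\lesssim g$ when $f(n)\leq Cg(Cn+C)+C$ for some $C$ and all $n$, and
$f\simeq g$ when also $g\lesssim f$. Let $B_r(x)$ be the closed ball of radius
$r$ about a vertex $x$. The \textbf{inverse growth function} of an infinite
connected graph $X$ of bounded degree is
\[
 \kappa_X(n)=\max\{r\in\N \mid \abs{B_r(x)}\leq n
 \text{ for every vertex } x\}.
\]
For a finitely generated group $G$, the functions $\sep_G$ and $\kappa_G$ are
those of a Cayley graph, whose choice does not matter up to $\simeq$.

Our purpose is to give a simple proof of the gap theorem of Hume and
Mackay~\cite[Theorem 1.3]{HM}.

\begin{theorem}\label{thm:gap}
Let $G$ be a finitely presented group. If $G$ is virtually free, then
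$\sep_G(n)\simeq 1$. Otherwise,
\[
 \sep_G(n)\gtrsim\kappa_G(n)\gtrsim\log n.
\]
\end{theorem}

The proof in \cite{HM} first passes to a one-ended vertex group of a
splitting of $G$, which is finitely presented and undistorted. It then shows
that balls in this subgroup are hard to cut. For this, a candidate cut set is
divided into clusters, paths are diverted around each cluster with the help of
van Kampen diagrams, and the volume near the clusters is bounded by a packing
argument.

All of these steps can be avoided by cutting a different subgraph: a ball with
$3k$ disjoint paths of equal length attached to it. These ``legs'' contain
most of the vertices, so it is enough to see that most legs stay connected to
one another when fewer than $k$ vertices are deleted. A single lemma about
annuli both supplies the legs and keeps them connected. The result is an
explicit bound which needs no symmetry.

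\begin{varthm}[Proposition~\ref{prop:graphs}.]
Let $X$ be a connected graph of bounded degree whose cycle space is generated
by cycles of length at most $M$. If $X$ is not quasi-isometric to a tree, then
$\sep_X(5n)\geq\lfloor \kappa_X(n)/(4M)\rfloor$ for all $n\geq 1$.
\end{varthm}

The hypothesis on the cycle space means that the edge set of every cycle is a
sum, modulo $2$, of edge sets of cycles of length at most $M$. Hume and Mackay
suggested that transitivity and one-endedness could be relaxed in their
argument \cite[Remark 3.3]{HM}; the proposition assumes neither.

We prove the proposition from first principles in Section~\ref{sec:gap}. To
pass to groups we quote one classical fact, which is also quoted in \cite{HM}
(see \cite[Theorem 20.45]{DK}):
\begin{equation}\label{eq:vfree}
\parbox{0.8\textwidth}{\itshape A finitely generated group is virtually free
if and only if its Cayley graph is quasi-isometric to a tree.}
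\end{equation}
This rests on theorems of Stallings and Dunwoody, and it is the only place
where accessibility enters. It serves only to translate the words ``virtually
free'' into geometry. Some such input is unavoidable: graphs of bounded degree
which are quasi-isometric to trees have bounded separation, so
Theorem~\ref{thm:gap} itself implies that a finitely presented group
quasi-isometric to a tree is virtually free.

In Section~\ref{sec:bounded} the same subgraphs give a direct proof of
\cite[Theorem 1.2]{HM}.

\begin{theorem}\label{thm:bounded}
For a connected, vertex transitive graph of bounded degree, having bounded
separation is equivalent to being quasi-isometric to a tree. Thus the finitely
generated groups with bounded separation are exactly the virtually free ones.
\end{theorem}

In \cite{HM} this is deduced from results on treewidth in \cite{BST,KL}, which
depend on the grid minor theorem. Here Menger's theorem and a compactness
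argument suffice.

The closest earlier work is the gap theorem for hyperbolic graphs
\cite[Theorem 4.2]{BST}. Our overall plan, to divide spheres into classes and
turn a class of large diameter into a subgraph which is hard to cut, comes
from there. The device of attaching connected pieces of equal size is also due
to Benjamini, Schramm and Tim\'ar; see the proof of \cite[Lemma 2.3]{BST}.
Lemma~\ref{lem:tree} is the familiar layering construction, as in \cite{CD}.
Lemma~\ref{lem:annulus} is a form of a theorem of Babson and
Benjamini~\cite{BB}, with a parity proof in the manner of
Tim\'ar~\cite{Tim}; a similar lemma of Albrechtsen and Hamann is used to
reroute paths in \cite{Alb}. What we add is the observation that this lemma,
applied about two different centres, replaces hyperbolicity altogether and
gives the full bound $\kappa_X$. Short cycles have also been used to bound
treewidth from below \cite{Wei}, and treewidth is comparable to separation by
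a theorem of Dvo\v{r}\'ak and Norin \cite{DN,Hum}, but we need neither result.

\section{The logarithmic gap}\label{sec:gap}

We identify a set of vertices with the subgraph it induces. Walks may repeat
vertices, paths may not, and disjoint paths have no vertex in common. The
letters $k$ and $M$ denote positive integers.

\begin{proposition}\label{prop:graphs}
Let $X$ be a connected graph of bounded degree whose cycle space is generated
by cycles of length at most $M$. If $X$ is not quasi-isometric to a tree, then
$\sep_X(5n)\geq\lfloor \kappa_X(n)/(4M)\rfloor$ for all $n\geq 1$.
\end{proposition}

We first explain how the gap theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $X$ be the Cayley graph of a finite presentation of $G$ with relators of
length at most $M$. A cycle in $X$ spells a word freely equal to a product of
conjugates of relators and their inverses. Modulo $2$, backtracks and
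conjugating walks cancel, so the cycle space is generated by cycles of length
at most $M$. If $G$ is not virtually free, then \eqref{eq:vfree} and
Proposition~\ref{prop:graphs} give $\sep_G\gtrsim\kappa_G$. Also
$\kappa_G(n)\gtrsim\log n$, since growth is at most exponential.

The other assertion is the well-known fact that a bounded degree graph $X$
with a quasi-isometry $f$ to a tree $T$ has bounded separation. To see this,
let $C$ bound $d(f(x),f(y))$ for adjacent $x,y$. Given a finite subgraph
$\Gamma$, choose a vertex $t\in T$ minimising $\sum_{x\in\Gamma}d(t,f(x))$.
Then at most half of the vertices of $\Gamma$ map into any one component of
$T-t$. The set $S=\{x\in\Gamma\mid d(t,f(x))\leq C\}$ has uniformly bounded
diameter in $X$, hence uniformly bounded size, and each component of
$\Gamma-S$ maps into one component of $T-t$.
\end{proof}

Three lemmas are needed for the proposition. The first says what it means to
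be unlike a tree.

\begin{lemma}\label{lem:tree}
Let $X$ be a connected graph which is not quasi-isometric to a tree, and fix a
vertex $o$. For every $D$ there are geodesics $u_0,\dots,u_N$ and
$v_0,\dots,v_N$ starting at $o$ such that $d(u_N,v_N)\geq D$ and, for each
$\rho\leq N$, the vertices $u_\rho$ and $v_\rho$ are joined by a walk staying
at distance at least $\rho$ from $o$.
\end{lemma}

\begin{proof}
Call $d(o,x)$ the level of $x$. Write $x\sim y$ if $x$ and $y$ have the same
level and are joined by a walk which never goes below that level. This is an
equivalence relation. If $x\sim y$, and $x',y'$ are neighbours of $x,y$ one
level lower, then $x'\sim y'$.

Collapse each class to a vertex to get a connected simple graph $T$. Adjacent
vertices of $X$ on the same level are equivalent, so the edges of $T$ join
consecutive levels, and each class has at most one neighbour on the level
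below. Thus no class can be highest on a cycle, and $T$ is a tree. If every
class had diameter at most $D$, we would have
\[
 d_T([x],[y])\leq d(x,y)\leq (D+1)\,d_T([x],[y])+D,
\]
making $X$ quasi-isometric to $T$. So there are $u\sim v$ with $d(u,v)\geq D$.
Any geodesics from $o$ to $u$ and to $v$ will do.
\end{proof}

The second lemma pushes walks into the annuli
\[
 A_\rho(x)=\{y\mid \rho\leq d(x,y)<\rho+M\}.
\]

\begin{lemma}\label{lem:annulus}
Let $X$ be a connected graph whose cycle space is generated by cycles of
length at most $M$. Suppose that $d(x,a)=d(x,b)=\rho\geq 1$, and that $a$ and
$b$ are joined by a walk staying at distance at least $\rho$ from $x$. Then
they are joined by a path in $A_\rho(x)$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $A_\rho(x)$ containing $a$, and let $E$ be the set
of edges between $K$ and $B_{\rho-1}(x)$. A cycle of length at most $M$ which
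uses an edge of $E$ lies in $B_{\rho-1}(x)\cup A_\rho(x)$, so it can enter and
leave $K$ only through $E$. Thus every cycle of length at most $M$ crosses $E$
an even number of times. By hypothesis the same is true of every cycle, and
hence of every closed walk.

Go from $x$ to $a$ along a geodesic, then to $b$ along the given walk, then
back to $x$ along a geodesic. The first part crosses $E$ once and the second
not at all. So the third part crosses $E$, and therefore meets $K$. Its only
vertex in $A_\rho(x)$ is $b$, so $b\in K$.
\end{proof}

The third lemma builds the subgraph which is hard to cut.

\begin{lemma}\label{lem:legs}
Let $u,v$ be vertices of a connected graph $X$, and let $r\leq R$ and $n$
satisfy $\abs{B_R(u)}\leq n$ and $d(u,v)\geq r+R+n$. Suppose that
\begin{enumerate}
\item[(a)] there are $3k$ disjoint paths from $B_r(u)$ to $B_r(v)$, and
\item[(b)] for every set $S$ of fewer than $k$ vertices, any two vertices of
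$B_r(u)$ which are joined in $X-S$ are joined in $B_R(u)-S$.
\end{enumerate}
Then $\sep_X(5n)\geq k$.
\end{lemma}

\begin{proof}
Put $B=B_R(u)$ and $L=\lceil n/k\rceil$. Since $d(B,B_r(v))\geq n$, the ball
$B_r(v)$ is disjoint from $B$, and each path in (a) has more than $L$
vertices. Call the initial segment with $L$ vertices a \emph{leg}, and let
$\Gamma$ be the union of $B$ and the $3k$ legs. The legs start at distinct
vertices of $B$, so $3k\leq n$. Hence
\[
 \abs{\Gamma}\leq n+3kL\leq 4kL
 \qquad\text{and}\qquad
 \abs{\Gamma}\leq n+3(n+k)\leq 5n.
\]

Let $S$ be a set of fewer than $k$ vertices of $\Gamma$. More than $2k$ of the
paths in (a) miss $S$. Their starting points are joined to one another in
$X-(S\cap B)$, by following the paths and crossing $B_r(v)$. By (b), applied
to $S\cap B$, they are joined to one another in $B-S$. So one component of
$\Gamma-S$ contains more than $2k$ whole legs, and thus more than
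$2kL\geq\abs{\Gamma}/2$ vertices. Therefore $\cut(\Gamma)\geq k$.
\end{proof}

Now annuli about $o$ give (a), and annuli about $u$ give (b).

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Let $k=\lfloor\kappa_X(n)/(4M)\rfloor$, which we may assume is positive. Put
$r=3kM$ and $R=4kM$, so that every ball of radius $R$ has at most $n$
vertices. Apply Lemma~\ref{lem:tree} with $D=r+R+n$, and write $u=u_N$ and
$v=v_N$. As $2N\geq d(u,v)>2r$, we have $N>r$. It remains to check the two
conditions of Lemma~\ref{lem:legs}.

(a) For each of the $3k$ values $\rho=N-jM$ with $0\leq j<3k$,
Lemma~\ref{lem:annulus} joins $u_\rho\in B_r(u)$ to $v_\rho\in B_r(v)$ by a
path in $A_\rho(o)$. These annuli are disjoint.

(b) The $k$ annuli $A_\rho(u)$ with $\rho=r+jM$ and $0\leq j<k$ are disjoint
and lie in $B_R(u)$. If $\abs{S}<k$ then one of them, say $A_\rho(u)$, misses
$S$. Take a walk in $X-S$ with both ends in $B_r(u)$. Each maximal subwalk
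staying at distance at least $\rho$ from $u$ begins and ends at distance
exactly $\rho$, so by Lemma~\ref{lem:annulus} it can be replaced by a path in
$A_\rho(u)$. The resulting walk lies in $B_R(u)-S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:gap}.

\section{Transitive graphs with bounded separation}\label{sec:bounded}

In this section there is no hypothesis on the cycle space.

\begin{varthm}[Theorem~\ref{thm:bounded}.]
For a connected, vertex transitive graph of bounded degree, having bounded
separation is equivalent to being quasi-isometric to a tree. Thus the finitely
generated groups with bounded separation are exactly the virtually free ones.
\end{varthm}

We use Menger's theorem in the following form, valid in infinite graphs
\cite[\S 8.4]{Die}: if $m$ is finite and no set of fewer than $m$ vertices
meets every path between two given sets of vertices, then there are $m$
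disjoint paths between those sets.

Lemma~\ref{lem:annulus} is replaced by a compactness argument. This, and the
claim in the proof below, are variants of the observation of Thomassen and
Woess \cite[\S 4]{TW} that a locally finite transitive graph has only finitely
many orbits of tight separators of each size.

\begin{lemma}\label{lem:compact}
Let $X$ be connected, vertex transitive and of bounded degree. For all $k$ and
$r$ there is $R=R(k,r)\geq r$ such that condition \textup{(b)} of
Lemma~\ref{lem:legs} holds at every vertex $u$.
\end{lemma}

\begin{proof}
By transitivity we may fix $u$, and as $B_r(u)$ is finite we may fix two
vertices $a,b$ in it. Suppose that for every $R\geq r$ there is a set $S_R$ of
fewer than $k$ vertices such that $a,b$ are joined in $X-S_R$ but not in
$B_R(u)-S_R$. Since $X$ is countable, we can pass to a subsequence along which
each vertex eventually lies in all of the $S_R$ or in none of them. The set
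$S$ of vertices of the first kind has fewer than $k$ elements, so eventually
$S\subset S_R$. Hence some path joins $a$ to $b$ in $X-S$. Far enough along
the subsequence this finite path lies in $B_R(u)-S_R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We saw in Section~\ref{sec:gap} that a bounded degree graph quasi-isometric to
a tree has bounded separation, and the statement for groups follows from the
one for graphs by \eqref{eq:vfree}. So let $X$ be a graph as in the theorem
which is not quasi-isometric to a tree. Given $k$, we find $n$ with
$\sep_X(5n)\geq k$. Put $M=R(3k,1)+1$, and define the annuli $A_\rho$ using
this $M$.

\textbf{Claim:} If $W$ is an inclusion-minimal set separating two vertices
$a,b\notin W$, and $\abs{W}<3k$, then $\diam W<M$.

Let $w,w'\in W$ be distinct. By minimality, each of them has neighbours in
both the component of $a$ and the component of $b$ in $X-W$. Take two such
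neighbours of $w$, one in each component. They are joined, by way of $w'$, in
$X-(W\setminus\{w'\})$. By Lemma~\ref{lem:compact} they are joined in
$B_{M-1}(w)-(W\setminus\{w'\})$, and any path doing so must contain $w'$. So
$d(w,w')<M$, proving the claim.

Now put $r=3kM$ and $R=R(k,r)$, and let $n$ be the size of a ball of radius
$R$. Apply Lemma~\ref{lem:tree} with $D=r+R+n$, and write $u=u_N$ and $v=v_N$;
as before, $N>r$. Condition (b) of Lemma~\ref{lem:legs} holds by the choice of
$R$.

If (a) fails, then by Menger's theorem a set $S$ of fewer than $3k$ vertices
meets every path from $B_r(u)$ to $B_r(v)$. It misses one of the annuli
$A_\rho(o)$ with $\rho=N-jM$ and $0\leq j<3k$. Then $u_\rho,v_\rho\notin S$,
and we may choose a minimal $W\subset S$ separating them. The walk from
$u_\rho$ to $v_\rho$ along the two geodesics through $o$ meets $W$ at distance
at most $\rho$ from $o$. The walk given by Lemma~\ref{lem:tree} meets $W$ at
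distance at least $\rho$ from $o$, and hence at least $\rho+M$, as $W$ misses
$A_\rho(o)$. So $\diam W\geq M$, contrary to the claim. Thus (a) holds, and
Lemma~\ref{lem:legs} gives $\sep_X(5n)\geq k$.
\end{proof}

\end{document}
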